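# Robust Low-Rank Approximation with Relative Error and Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Bakshi, Chepurko and Woodruff (FOCS, 2020) gave two sublinear algorithms for rank-$k$ approximation of an $n\times n$ positive semidefinite (PSD) matrix $A$. One achieves relative error but needs exact entries. The other tolerates noise but incurs an error of $\epsilon\|A\|_F^2$, however small the noise is. We show that one algorithm can have both properties. Given access to $A+N$, where $N$ is arbitrary off the diagonal, it reads $O(nk/\epsilon+nk\log n+k^2/\epsilon^4)$ entries and outputs a rank-$k$ matrix $B$ with
$$\|A-B\|_F\le(1+\epsilon)\|A-A_k\|_F+O(\|N\|_F).$$
The term $nk/\epsilon$ is necessary even without noise. For correlation matrices and negative-type distance matrices, the guarantee holds for every $N$.

We then allow the diagonal to be corrupted as well. For fixed $\epsilon$, we show that $\widetilde\Theta(nk+n^2/\alpha^4)$ queries are necessary and sufficient to amplify the noise by at most $O(\alpha)$.

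Finally, we address a question of Musco and Woodruff (FOCS, 2017), who asked for a parameter that determines which classes of matrices can be approximated from few entries. We give such a parameter for noise-tolerant algorithms. A class of bounded matrices can be handled with $n\cdot\mathrm{poly}(k,\log n)$ queries if and only if its parameter is $n\cdot\mathrm{poly}(k,\log n)$.

## 1 Introduction

Low-rank approximation replaces an $n\times n$ matrix $A$ by a product of two thin factors. When the entries are expensive to obtain, as with kernel evaluations, measured distances or estimated correlations, one would like to find the factors after reading a small part of $A$. The standard goal is a rank-$k$ matrix $B$ with *relative error*,
$$\|A-B\|_F^2\le(1+\epsilon)\|A-A_k\|_F^2,\tag{1.1}$$
where $A_k$ is the best rank-$k$ approximation. For general matrices this takes $\Omega(n^2)$ queries, because one large entry can hide anywhere.

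Musco and Woodruff [MW17] showed that $\widetilde O(nk/\epsilon^{2.5})$ queries suffice for PSD matrices, and that $\Omega(nk/\epsilon)$ are necessary when $k/\epsilon=o(n)$. Bakshi and Woodruff [BW18] gave a bi-criteria extension to negative-type distance matrices. Bakshi, Chepurko and Woodruff [BCW20] obtained $\widetilde O(nk/\epsilon)$ queries for both classes. All of these results assume exact entries.

The last of these works also introduced a robust model. The algorithm sees $M=A+N$ with $\|N\|_F^2\le\eta\|A\|_F^2$, and it knows a number $\phi$ with $A_{ii}\le\phi|M_{ii}|$ for all $i$. Under a further bound on each row of $N$, they use $\widetilde O(\phi^2nk/\epsilon)$ queries to obtain *additive error*,
$$\|A-B\|_F^2\le\|A-A_k\|_F^2+O(\epsilon+\sqrt\eta)\|A\|_F^2.\tag{1.2}$$
Bhattacharjee, Epperly, Musco and Tian [BEMT26] recently obtained (1.2) without the bound on the rows, using $O(\phi^2nk/\epsilon^2)$ queries. To our knowledge, (1.2) is the strongest guarantee known in this model.

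The two guarantees are far apart exactly when low-rank approximation is most useful. If $A$ has rank $k$, reading all of $M$ gives squared error $O(\|N\|_F^2)$. The bound (1.2) gives $O(\epsilon\|A\|_F^2+\|N\|_F\|A\|_F)$, which does not even tend to zero with the noise. This leads to our main question:

> *Can a sublinear algorithm be as accurate on a noisy PSD matrix as an algorithm that reads every entry?*

### 1.1 Our Results

The answer is yes, up to a constant factor on the noise, and at essentially the noiseless sample complexity.

| Input | Prior work | Our noise term | Our queries | Query lower bound |
|---|---|---|---|---|
| PSD, exact diagonal | additive error (1.2) | $O(\lVert N\rVert_F)$ | $\widetilde O(nk/\epsilon)$ | $\Omega(nk/\epsilon)$ [MW17] |
| Correlation, any noise | additive error (1.2) | $O(\lVert N\rVert_F)$ | $\widetilde O(nk/\epsilon)$ | $\Omega(nk/\epsilon)$ [MW17] |
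| Negative type, any noise | (1.1) only for $N=0$ | $O(\lVert N\rVert_F)$ | $\widetilde O(nk/\epsilon)$ | $\Omega(nk/\epsilon)$ [BW18] |
| PSD, any noise, fixed $\epsilon$ | (1.2), needs $\phi$ | $O(\alpha\lVert N\rVert_F)$ | $\widetilde O(nk+n^2/\alpha^4)$ | $\Omega(nk+n^2/\alpha^4)$ |

*Table 1. In each row our error is $(1+\epsilon)\|A-A_k\|_F$ plus the noise term. The first three rows omit an additive $k^2/\epsilon^4$ queries.*

**Theorem 4.1** *(Informal Robust Relative-Error LRA.) Let $A$ be PSD and let $N$ be any matrix. There is an algorithm that reads $O(nk/\epsilon+nk\log n+k^2/\epsilon^4)$ entries of $A+N$ and with probability $99/100$ outputs a rank-$k$ matrix $B$ with*
$$\|A-B\|_F\le(1+\epsilon)\|A-A_k\|_F+O\Big(\|N\|_F+\sum_i\max\{-N_{ii},0\}\Big).$$

**Remark 1.1.** The algorithm is told nothing about $N$, and there is no dependence on coherence or condition number. The sum disappears when the true diagonal is known, as it is for correlation and distance matrices. The formal theorem also accepts error bars for the diagonal, and in that form it implies (1.2).

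**Remark 1.2.** The term $k^2/\epsilon^4$ is of lower order when $n\ge k/\epsilon^3$. The noiseless analysis in [BCW20] has a corresponding term $k^2/\epsilon^6$. Our running time is $n\cdot\mathrm{poly}(k/\epsilon,\log n)$, and we do not try to match their exponent.

**Remark 1.3.** It is asked in [BCW20] whether $\sqrt\eta$ in (1.2) can be improved. It cannot be for outputs of rank $k$ (Theorem 5.1). For outputs of rank $O(k/\epsilon)$ and an exact diagonal, it improves to $\eta$ (Remark 4.9).

Without any control of the diagonal, constant noise amplification takes $\Omega(n^2)$ queries. We determine the whole trade-off.

**Theorems 5.1 and 5.2** *(Informal Trade-off for Arbitrary Noise.) Fix $\epsilon$. The query complexity of achieving error $(1+\epsilon)\|A-A_k\|_F+O(\alpha)\|N\|_F$ for every PSD $A$ and every $N$ is $\widetilde\Theta(nk+n^2/\alpha^4)$.*

**General classes.** Sublinear algorithms also exist for incoherent matrices [CR09], for what seem to be different reasons. Musco and Woodruff [MW17] ask whether some parameter characterizes when few adaptive queries suffice. We define the *spike number* of a class. Roughly, it is the number of samples needed to certify that no substantial error hides behind a given rank-$k$ guess.

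**Theorem 6.2** *(Informal Characterization.) Noise-tolerant rank-$k$ approximation for a class of bounded matrices with spike number $h$ requires $\Omega(h)$ queries. With a constant-factor loss in accuracy, $\widetilde O(k(nk+h))$ queries suffice.*

**Remark 1.4.** This theorem bounds queries and not running time. It concerns noise-tolerant algorithms, and its two bounds differ by a factor $\widetilde O(k)$ when $h\ge nk$.

## 2 Technical Overview

The algorithms of [MW17, BCW20] for (1.1) begin with the ridge leverage scores of $A^{1/2}$, which are not available once the input is indefinite. We instead improve an approximation $B$ iteratively. The adaptive sampling method of [DRVW06] would do this by sampling columns of $F=M-B$ in proportion to their squared norms. For a PSD matrix, [BEMT26] implement such sampling by rejection sampling against the diagonal. Our residual $F$ is not PSD, and it may have large entries, or *spikes*, that no sublinear algorithm can find.

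**Envelopes.** The matrix $A-B$ is PSD on the orthogonal complement of the range of $B$. We deduce that, apart from the noise, $|F_{ij}|$ is bounded by two diagonal entries plus a term $(\sqrt{\ell_i}+\sqrt{\ell_j})(g_i+g_j)$. Here $\ell$ is a known vector of leverage scores, and $g$ is an unknown vector of bounded norm.

**Spikes are either sparse or visible.** We probe random entries and read the columns in which a probe was large. A column with many spikes is likely to be read. If every column has few spikes, the unknown term has little mass on them, in the spirit of rank-sparsity incoherence [CSPW11]. In the analysis we also abandon the columns that are dominated by hidden spikes. Hidden noise is therefore never multiplied by an inverse sampling probability, which is why the amplification is constant.

Each round halves the expected squared error until it reaches the level of the noise and the optimum. Priority sampling [DLT07] removes the need to know that level. A local maximum-volume search, adapted from [GE96, GM04], supplies a $\mathrm{poly}(n)$-approximation, so $O(\log n)$ rounds suffice.

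**Corrupted diagonals.** Lowering the diagonal can hide a PSD block. If the block's Frobenius norm greatly exceeds the norm of its diagonal, then the block is close to low rank, and uniform probes find columns that nearly span it. The leverage scores of these columns repair the envelope.

**General classes.** The spike number is a metric, fractional analogue of the extended teaching dimension [Heg95, HPRW96] and of randomized certificate complexity [Aar08]. The usual halving argument would use about $nk$ certificates, which is too many. We read a whole column after each failed test, as in [KS14], and bound the number of failures by $\widetilde O(k)$ with a determinant potential like the one in online row sampling [CMP16]. The plan of first approximating most of a matrix and only then using its structure also appears in [KLLST23].

## 3 Preliminaries and Notation

From here on, $\|\cdot\|$ is the Frobenius norm of a matrix or the Euclidean norm of a vector, and $\|\cdot\|_{\rm op}$ is the spectral norm. We assume $n\ge2$ and write $x_+=\max\{x,0\}$. "Rank $k$" means rank at most $k$. The truncated SVD $X_k$ is taken symmetric when $X$ is. The map $X\mapsto\|X-X_k\|$ is $1$-Lipschitz, and so
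$$\|X-Y_k\|\le\|X-X_k\|+2\|X-Y\|.\tag{3.1}$$
All projections are orthogonal, and $P^\perp=I-P$. By Cauchy–Schwarz,
$$|(PX)_{ij}|\le\sqrt{P_{ii}}\,\|Xe_j\|.\tag{3.2}$$

A symmetric matrix $A$ is *conditionally PSD* if $x^\top Ax\ge0$ whenever $x\perp\mathbf 1$. This covers PSD matrices and the negatives of the negative-type distance matrices $(\|x_i-x_j\|^2)_{ij}$.

In Sections 4 and 5, $A$ is conditionally PSD and the algorithm queries a fixed matrix $M=A+N$. We assume that $N$ is symmetric. Replacing $M$ by $(M+M^\top)/2$ achieves this with twice the queries, keeps the diagonal, and does not increase $\|N\|$. We write $\mathrm{opt}=\|M-M_k\|$. Arithmetic is exact, and low-rank matrices are stored in factored form.

## 4 Robust Relative-Error Low-Rank Approximation

The algorithm accepts an optional vector $w\ge0$ of error bars for the diagonal. Let
$$u_i=(A_{ii}-M_{ii}-w_i)_+,\qquad \kappa=\sum_iu_i.$$
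Neither $u$ nor $\kappa$ is known to the algorithm.

**Theorem 4.1** *(Robust Relative-Error LRA.) Given $k$, $\epsilon\in(0,1)$ and $w$, Algorithm 3 reads $O(nk/\epsilon+nk\log n+k^2/\epsilon^4)$ entries of $M$ and runs in time $n\cdot\mathrm{poly}(k/\epsilon,\log n)$. With probability at least $99/100$, its rank-$k$ output $B$ satisfies the following, where $C$ is an absolute constant.*

*(a) If $w=0$, then $\|A-B\|\le(1+\epsilon)\|A-A_k\|+C(\|N\|+\kappa)$.*

*(b) If $\kappa=0$, then $\|M-B\|^2\le(1+\epsilon)\|M-M_k\|^2+C\|N\|^2+\epsilon\|w\|^2$.*

### 4.1 Envelopes

**Definition 4.2** *(Envelope.)* Let $F$ be symmetric, and let $d,\ell$ be nonnegative vectors with $d_i\ge|F_{ii}|$. The pair $(d,\ell)$ is a *$(\Delta,\zeta)$-envelope* of $F$ if there are a vector $g\ge0$ and a matrix $Z$ such that $\|F\|,\|d\|,\|g\|\le\Delta$, $\|Z\|^2\le\zeta$, and for all $i,j$,
$$|F_{ij}|\le d_i+d_j+\frac{\Delta}{\sqrt n}+(\sqrt{\ell_i}+\sqrt{\ell_j})(g_i+g_j)+|Z_{ij}|.\tag{4.1}$$

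Our algorithms use only $d$ and $\ell$. They never need $g$, $Z$, $\Delta$ or $\zeta$.

**Lemma 4.3** *(Envelopes for PSD Residuals.) Let $B$ be symmetric of rank $k$, let $F=M-B$, and let $P$ project onto the span of $\mathbf 1$ and the columns of $B$. Then $d_i=|F_{ii}|+w_i$ and $\ell_i=P_{ii}$ form a $(\Delta,\zeta)$-envelope of $F$, with*
$$\Delta=2(\|F\|+\|N\|+\|w\|),\qquad\zeta=2\|N\|^2+4\Delta\kappa.$$

*Proof.* Let $E=A-B$, so that $\|E\|\le\|F\|+\|N\|$. The matrix $R=P^\perp EP^\perp=P^\perp AP^\perp$ is PSD, and
$$E-R=G+G^\top,\qquad\text{where }G=PE(I-P/2).$$
Let $g_j=\|Ge_j\|$. Then $\|g\|\le\|E\|$, and $|G_{ij}|\le\sqrt{P_{ii}}\,g_j$ by (3.2). Since $E_{ii}\le d_i+u_i$, we obtain
$$R_{ii}\le b_i+u_i,\qquad\text{where }b_i=d_i+2\sqrt{P_{ii}}\,g_i.\tag{4.2}$$
Since $F-R=G+G^\top+N$, we also have
$$b_i+b_j+|F_{ij}-R_{ij}|\le f_{ij}:=d_i+d_j+2\big(\sqrt{P_{ii}}+\sqrt{P_{jj}}\big)(g_i+g_j)+|N_{ij}|.\tag{4.3}$$

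Call $i$ *bad* if $u_i>b_i$. For bad $i$, positivity of $R$ gives $\|Re_i\|^2\le\|R\|_{\rm op}R_{ii}\le\Delta u_i$. Hence the restriction $R'$ of $R$ to the entries in a bad row or column has $\|R'\|^2\le2\Delta\kappa$.

If neither $i$ nor $j$ is bad, then $|R_{ij}|\le(R_{ii}+R_{jj})/2\le b_i+b_j$. Thus $|F_{ij}|\le f_{ij}+|R'_{ij}|$ for all $i,j$. This gives (4.1) with the vector $2g$ and with $Z_{ij}=|N_{ij}|+|R'_{ij}|$. ∎

### 4.2 Probing for Columns

> **Algorithm 1: Probe**
>
> **Input:** entry access to $F$, rates $q_{ij}>0$, an integer $r\ge1$.
>
> 1. For each ordered pair $(i,j)$, issue an independent $\mathrm{Poisson}(q_{ij})$ number of tickets. For each ticket, read $F_{ij}$ and assign the priority $F_{ij}^2/(q_{ij}\xi)$, with a fresh uniform $\xi\in(0,1)$.
> 2. Give each column the largest priority of its tickets, or $0$ if it has none.
>
> **Output:** the $\min\{r,n\}$ columns of highest priority, read in full.

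**Lemma 4.4** *(Probing.) Fix $\lambda>0$ with $\lambda\ge8\|F\|^2/r$. Let $J$ be the set of columns of priority at least $\lambda$, and let*
$$a_j=\sum_i\min\{q_{ij},F_{ij}^2/\lambda\}.$$
*The events $j\notin J$ are independent and have probabilities $e^{-a_j}$. With probability at least $1-1/r$, the output contains $J$.*

*Proof.* The numbers of tickets of priority at least $\lambda$ in the different columns are independent Poisson variables with means $a_j$. Since $\sum_ja_j\le r/8$,
$$\Pr[|J|>r]\le e^{-r}\,\mathbb E\,e^{|J|}\le e^{-r+(e-1)r/8}\le1/r.\qquad∎$$

A column with $a_j=0$ is zero, and we omit such columns from all sums. For the others, let $c_j=1-\mathbf 1[j\in J]/(1-e^{-a_j})$. These variables are independent, and
$$c_j=1\text{ if }j\notin J,\qquad\mathbb E\,c_j=0,\qquad\mathbb E\,c_j^2=\frac1{e^{a_j}-1}\le\frac1{a_j}.\tag{4.4}$$
The next lemma is the core of the argument. It adapts the unbiased estimator of Frieze, Kannan and Vempala [FKV04] to matrices with hidden entries.

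**Lemma 4.5** *(Robust Range Finder.) Let $(d,\ell)$ be a $(\Delta,\zeta)$-envelope of $F$. Run Probe with*
$$q_{ij}=\pi_i+\pi_j,\qquad\pi_i=r\Big(\frac{d_i^2}{\|d\|^2}+\frac{\ell_i}{\|\ell\|_1}+\frac1n\Big),$$
*where $0/0=0$. Let $P$ project onto any subspace that contains $Fe_j$ and $e_j$ for each output column $j$. Then for every fixed $V$ with at most $k$ orthonormal columns,*
$$\mathbb E\|P^\perp FV\|^2=O\Big(\frac{k+\|\ell\|_1}{r}\Delta^2+\zeta\Big).$$

*Proof.* Assume $\Delta>0$, and apply Lemma 4.4 with $\lambda=12\Delta^2/r$. Let $\Omega=\{(i,j):F_{ij}^2>\lambda q_{ij}\}$ be the symmetric set of spikes. For each $j$,
$$\sum_{i:(i,j)\in\Omega}q_{ij}\le a_j,\qquad\sum_{i:(i,j)\notin\Omega}F_{ij}^2\le\lambda a_j.\tag{4.5}$$

*The hidden mass.* On $\Omega$ we have
$$F_{ij}^2>12(d_i^2+d_j^2+\Delta^2/n)\ge4(d_i+d_j+\Delta/\sqrt n)^2.$$
So $\Omega$ contains no diagonal entry, and on $\Omega$ the first three terms of (4.1) sum to at most $|F_{ij}|/2$. Therefore, on $\Omega$,
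$$F_{ij}^2\le32(\ell_i+\ell_j)(g_i^2+g_j^2)+8Z_{ij}^2\le\frac{32\|\ell\|_1}{r}\,q_{ij}(g_i^2+g_j^2)+8Z_{ij}^2.$$
By symmetry, (4.5) and $ae^{-a}\le1/2$,
$$\mathcal H:=\sum_{(i,j)\in\Omega}e^{-a_i-a_j}F_{ij}^2\le\frac{64\|\ell\|_1}{r}\sum_jg_j^2a_je^{-a_j}+8\zeta\le\frac{32\|\ell\|_1}{r}\Delta^2+8\zeta.\tag{4.6}$$

*The estimator.* Let $s_j=\sum_{i:(i,j)\in\Omega}e^{-a_i}F_{ij}^2$, and call $j$ *tame* if $s_j\le\lambda a_j$. Let $D$ be the coordinate projection onto the complement of $J$, and let $v_j^\top$ be row $j$ of $V$. Define
$$Y=\sum_{j\text{ tame}}c_j\,DFe_jv_j^\top,\qquad Y'=\sum_{j\text{ not tame}}D_{jj}\,DFe_jv_j^\top.$$
The coefficients $c_j$ and $D_{jj}$ both equal $1$ for $j\notin J$. So the columns of $FV-Y-Y'$ lie in the span of $\{Fe_j,e_j:j\in J\}$. Whenever the output contains $J$, it follows that $\|P^\perp FV\|\le\|Y\|+\|Y'\|$.

Row $i$ of $Y$ vanishes unless $i\notin J$. Given that event, $c_i=1$, and the other $c_j$ remain independent with mean zero. By (4.4) and $e^{-a}\le1/a$,
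$$\mathbb E\|Y\|^2\le\sum_{j\text{ tame}}\frac{\|v_j\|^2}{a_j}\Big(F_{jj}^2+\sum_{i\ne j}e^{-a_i}F_{ij}^2\Big)\le\sum_{j\text{ tame}}\frac{\|v_j\|^2}{a_j}(\lambda a_j+s_j)\le2\lambda k.$$
For $Y'$ we use only $\|V\|_{\rm op}\le1$:
$$\mathbb E\|Y'\|^2\le\sum_{j\text{ not tame}}\sum_i\Pr[i,j\notin J]\,F_{ij}^2\le\sum_{j\text{ not tame}}e^{-a_j}(\lambda a_j+s_j)\le2\mathcal H.$$
The event that the output does not contain $J$ contributes at most $\Delta^2/r$. Hence $\mathbb E\|P^\perp FV\|^2\le4\lambda k+4\mathcal H+\Delta^2/r$, and (4.6) completes the proof. ∎

### 4.3 Envelopes to Low-Rank Approximation

> **Algorithm 2: Refine**
>
> **Input:** a symmetric rank-$k$ matrix $B$, an envelope $(d,\ell)$ of $F=M-B$, and $\gamma\in(0,1]$.
>
> 1. Let $r=\lceil(k+\|\ell\|_1)/\gamma\rceil$. Run Probe twice independently, with the rates of Lemma 4.5. For $m=1,2$, let $U_m$ be spanned by the columns of $B$ and by $Fe_j,e_j$ for the columns $j$ output in run $m$.
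> 2. Let $P$ project onto $U_1+U_2$, and let $p_{ij}=P_{ii}P_{jj}/(\operatorname{tr}P)^2$. Average the matrix $F_{ij}Pe_ie_j^\top P/p_{ij}$ over $\lceil(\operatorname{tr}P)^2/\gamma^2\rceil$ independent samples $(i,j)\sim p$. Let $K$ be $B$ plus the symmetric part of this average.
>
> **Output:** $B'=K_k$.

**Theorem 4.6** *(Refinement.) If $(d,\ell)$ is a $(\Delta,\zeta)$-envelope of $M-B$, then Refine reads $O(nr+r^2/\gamma^2)$ entries in expectation, and*
$$\mathbb E\|M-B'\|^2\le\mathrm{opt}^2+O(\gamma\Delta^2+\zeta).$$

*Proof.* The query bound follows from $\sum_{i,j}q_{ij}\le6nr$ and $\operatorname{tr}P\le5r$.

Let $P_m$ project onto $U_m$, so that $P_m^\perp M=P_m^\perp F$. Let $V$ hold the top $k$ right singular vectors of $M$, and let $W$ be an orthonormal basis for the columns of $P_1MV$. By the Pythagorean theorem,
$$\begin{aligned}\|M-WW^\top MP_2\|^2&=\|M-WW^\top M\|^2+\|P_2^\perp MW\|^2\\&\le\|M-P_1MVV^\top\|^2+\|P_2^\perp MW\|^2\\&=\mathrm{opt}^2+\|P_1^\perp MV\|^2+\|P_2^\perp MW\|^2.\end{aligned}\tag{4.7}$$
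Let $X_*$ minimize $\|M-X\|$ over rank-$k$ matrices with $X=PXP$. Both $B$ and $WW^\top MP_2$ are feasible. Since $W$ is independent of the second run, Lemma 4.5 applies to both error terms in (4.7). Thus
$$\|M-X_*\|\le\Delta,\qquad\mathbb E\|M-X_*\|^2\le\mathrm{opt}^2+O(\gamma\Delta^2+\zeta).$$

Given $P$, each sample in Step 2 has mean $PFP$ and expected squared norm at most $(\operatorname{tr}P)^2\|F\|^2$. So $z=\|K-PMP\|$ satisfies $\mathbb Ez^2\le\gamma^2\Delta^2$. The output $B'$ is a feasible matrix closest to $M-PMP+K$, and the latter is at distance $z$ from $M$. Hence $\|M-B'\|\le\|M-X_*\|+2z$. Squaring gives $\mathbb E\|M-B'\|^2\le\mathbb E\|M-X_*\|^2+8\gamma\Delta^2$. ∎

### 4.4 A Crude Starting Point

**Lemma 4.7** *(Initialization.) There is a deterministic algorithm that reads $O(nk\log n)$ entries of $M$ and outputs a symmetric rank-$k$ matrix $B$ with $\|M-B\|\le29n^3(\mathrm{opt}+\|N\|)$.*

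*Proof.* Let $H=I-e_1\mathbf 1^\top$ and $X=H^\top MH$. The matrix $M-X$ has rank $2$ and is determined by the first column of $M$. The columns of $H$ are orthogonal to $\mathbf 1$, and $\|H\|_{\rm op}^2=n$. So for the unknown number $\tau=n(\mathrm{opt}+\|N\|)$,
$$X\succeq-\tau I,\qquad\sigma_{k+1}(X)\le\tau.$$
We will find a symmetric $\widehat X$ of rank $O(k\log n)$ with $\|X-\widehat X\|\le14n^2\tau$. By (3.1), $B=(M-X+\widehat X)_k$ then suffices.

*Stable sets.* For $\theta>0$ and $S\subseteq[n]$, let $\mathrm{vol}_\theta(S)=|\det X_{SS}|/\theta^{|S|}$, with $\mathrm{vol}_\theta(\emptyset)=1$. A *move* adds, removes or swaps one index and at least doubles this quantity. A set of positive volume is *stable* if it admits no move.

Put $y_i=X_{SS}^{-1}X_{Si}$ and $z_i=X_{ii}-X_{iS}y_i$. By the Schur complement formulas, adding $i$, removing $j$, and replacing $j$ by $i$ multiply the volume by
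$$|z_i|/\theta,\qquad\theta\,|(X_{SS}^{-1})_{jj}|,\qquad|y_i(j)^2+z_i(X_{SS}^{-1})_{jj}|,$$
respectively. A stable set therefore has $|z_i|\le2\theta$ and $y_i(j)^2\le6$.

Let $\widehat X=X_{*S}X_{SS}^{-1}X_{S*}$, and let $T$ have columns $e_i-y_i$, with $y_i$ padded by zeros. Then $X-\widehat X=T^\top XT$ has diagonal $z$, and $\|T\|^2\le6n^2$. Since $T^\top(X+\tau I)T$ is PSD, its Frobenius norm is at most its trace. Thus every stable set satisfies
$$\|X-\widehat X\|\le2n\theta+12n^2\tau.\tag{4.8}$$

*The search.* Start with $S=\emptyset$ and $\theta=\infty$. When $S$ is stable, lower $\theta$ to $\max_i|z_i|/2$, which is the first value at which a move appears. Then make moves until $S$ is stable again. Stop when $\theta$ reaches $0$ or the total number of moves exceeds $k\log_2(14n^2)$. Return $\widehat X$ for the last stable set. The search reads the diagonal and at most one column per move.

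By (4.8), it suffices to show that the final $\theta$ is at most $\tau$. Consider
$$\Psi=\sum_i\big(\log(\sigma_i(X)/\theta)\big)_+-\log\mathrm{vol}_\theta(S).$$
It is initially zero, and it is nonnegative because $|\det X_{SS}|\le\prod_{i\le|S|}\sigma_i(X)$. Each move lowers it by at least $\log2$.

While $\theta$ is being lowered, $S$ is stable, and the derivative of $\Psi$ with respect to $-\log\theta$ is $\#\{i:\sigma_i(X)>\theta\}-|S|$. If $\theta\ge\tau$, then (4.8) gives $\sigma_{|S|+1}(X)\le14n^2\theta$. The derivative is then at most
$$\#\{i\le k:\theta<\sigma_i(X)\le14n^2\theta\},$$
which integrates to at most $k\log(14n^2)$. So at most $k\log_2(14n^2)$ moves occur while $\theta\ge\tau$. ∎

### 4.5 Sample-Optimal Algorithm

> **Algorithm 3: Robust Relative-Error Low-Rank Approximation**
>
> **Input:** entry access to $M$, the rank $k$, the accuracy $\epsilon$, error bars $w$.
>
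> 1. Compute $B$ by Lemma 4.7.
> 2. Repeat $O(\log n)$ times: compute the envelope of Lemma 4.3 and replace $B$ by the output of Refine, with $\gamma$ a small constant.
> 3. Do the same once more, with $\gamma$ a small constant times $\epsilon$.
>
> **Output:** $B$.

**Proof of Theorem 4.1.** Let $\beta=\|N\|+\|w\|$ and $\Gamma=\mathrm{opt}+\beta+\kappa$. Let $x$ and $x'$ be the values of $\|M-B\|$ before and after a round. Lemma 4.3 and Theorem 4.6 give
$$\mathbb E[x'^2\mid B]\le\mathrm{opt}^2+O\big(\gamma(x+\beta)^2+(x+\beta)\kappa+\|N\|^2\big).\tag{4.9}$$
For a small constant $\gamma$, the right side is at most $x^2/2+O(\Gamma^2)$. Initially $x\le29n^3\Gamma$, so $\mathbb Ex^2=O(\Gamma^2)$ after Step 2.

Apply (4.9) to Step 3, and apply Markov's inequality to the nonnegative variable $x'^2-\mathrm{opt}^2$. With probability at least $0.995$,
$$\|M-B\|^2\le\mathrm{opt}^2+O\big(\gamma\Gamma^2+\Gamma\kappa+\|N\|^2\big).$$
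When $\kappa=0$, this is (b). When $w=0$, the right side is at most $\big((1+\epsilon)\mathrm{opt}+O(\|N\|+\kappa)\big)^2$. Then (a) follows from $\mathrm{opt}\le\|A-A_k\|+\|N\|$ and $\|A-B\|\le\|M-B\|+\|N\|$.

Since $\|\ell\|_1\le k+1$, Steps 1 and 2 read $O(nk\log n)$ entries in expectation, and Step 3 reads $O(nk/\epsilon+k^2/\epsilon^4)$. Aborting at a large constant times this budget loses at most $0.005$ in probability. Tickets can be generated by drawing their total number and then their positions. Every other operation involves matrices with one dimension $\mathrm{poly}(k/\epsilon,\log n)$, which gives the running time. ∎

**Corollary 4.8** *(Consequences.)*

*(i) If $A$ is a correlation matrix or a negative-type distance matrix, then error $(1+\epsilon)\|A-A_k\|+O(\|N\|)$ is achievable for every $N$, with the query bound of Theorem 4.1.*

*(ii) Let $A$ be PSD, with $\|N\|^2\le\eta\|A\|^2$ for some $\eta\le1$ and $A_{ii}\le\phi|M_{ii}|$ for a known $\phi\ge1$. Then (1.2) is achievable with $O(\phi^2nk/\epsilon+nk\log n+\phi^8k^2/\epsilon^4)$ queries.*

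*Proof.* For (i), overwrite the diagonal by its known value, negate the input in the distance case, and apply (a).

For (ii), take $w_i=2\phi|M_{ii}|$ and accuracy $\epsilon/\phi^2$. Then $\kappa=0$ and $\|w\|\le4\phi\|A\|$. Part (b) gives $\|M-B\|^2\le(\|A-A_k\|+\|N\|)^2+O(\epsilon+\eta)\|A\|^2$. Now square $\|A-B\|\le\|M-B\|+\|N\|$. ∎

**Remark 4.9.** Suppose $w=0$ and $\kappa=0$. The matrix $K$ of the last round has rank $O(k/\epsilon)$ and satisfies
$$\mathbb E\|A-K\|^2\le(1+\epsilon)\|A-A_k\|^2+O(\|N\|^2).$$
Indeed, $\|A-K\|^2\le\|A-PAP\|^2+2\|N\|^2+2\|K-PMP\|^2$. To bound the first term, apply (4.7) to $A$ in place of $M$. Then use $\|P_1^\perp AV\|\le\|P_1^\perp FV\|+\|N\|$, the same bound for $P_2$ and $W$, and Lemma 4.5.

## 5 Arbitrary Corruption of the Diagonal

### 5.1 Lower Bounds

**Theorem 5.1** *(Lower Bounds.)*

*(i) Let $1\le\alpha<\sqrt n$. Suppose an algorithm achieves $\|A-B\|\le2\|A-A_k\|+\alpha\|N\|$ with probability $2/3$, for every PSD $A$ and every $N$. Then it makes $\Omega(n^2/\alpha^4)$ queries.*

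*(ii) For each $\eta\in(0,1)$ there are two correlation matrices $A^\pm$ and one input $M$ with $\|M-A^\pm\|^2\le\eta\|A^\pm\|^2$ and an exact diagonal, such that for $k=1$ every rank-$k$ matrix $B$ satisfies*
$$\|A-B\|^2\ge\|A-A_k\|^2+\tfrac12\sqrt\eta\,\|A\|^2\quad\text{for }A=A^+\text{ or }A=A^-.$$

*Proof.* (i) We use the hidden block of [BCW20]. On the input $0$, the algorithm must output $0$ with probability $2/3$. Let $S$ be a uniformly random set of size $s=\lfloor\alpha^2\rfloor+1$, let $A=\mathbf 1_S\mathbf 1_S^\top$, and let $N$ erase the diagonal. Since $\|A\|=s>\alpha\sqrt s=\alpha\|N\|$, the output $0$ is now wrong. A run with $Q$ queries on the input $0$ touches a nonzero entry of $A+N$ with probability at most $Qs^2/n^2$. This probability must be at least $1/3$.

(ii) Let $M$ be the $2\times2$ identity, and let $A^\pm$ have off-diagonal entries $\pm\sqrt\eta$. The average of $\|A^\pm-B\|^2$ is $\|I-B\|^2+2\eta\ge1+2\eta$. Each optimum is $(1-\sqrt\eta)^2$, and $2\le\|A^\pm\|^2\le4$. ∎

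In (i), the missed block has norm exactly $\kappa$. So the $\ell_1$ norm of the diagonal corruption in Theorem 4.1 cannot be replaced by its $\ell_2$ norm. The additional $\Omega(nk)$ in Table 1 is the noiseless bound of [MW17].

### 5.2 A Matching Algorithm

**Theorem 5.2** *(LRA under Arbitrary Noise.) For every $\alpha\ge1$ and $\epsilon\in(0,1)$, there is an algorithm that reads $O\big((nk+n^2/\alpha^4)(\log n+\epsilon^{-5})\big)$ entries of $M$. With probability at least $99/100$, it outputs a rank-$k$ matrix $B$ with*
$$\|A-B\|\le(1+\epsilon)\|A-A_k\|+O(\alpha\|N\|).$$

Only the construction of the envelope changes.

**Lemma 5.3** *(Repairing the Envelope.) Let $B$ be symmetric of rank $k$, let $F=M-B$, and let $\Delta_0=\|F\|+\|N\|$. Let $k\le t\le n$ be an integer, and put $s=\sqrt{n/t}$. With $O(nt)$ expected queries, one can compute a $(5\Delta_0,\zeta)$-envelope $(d,\ell)$ of $F$ with $\|\ell\|_1\le4t$, where $\zeta$ is random and*
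$$\mathbb E\,\zeta=O\Big(\frac kt\Delta_0^2+\sqrt s\,\|N\|\,\Delta_0\Big).$$

*Proof.* We use $P,R,g,b,u,f$ from the proof of Lemma 4.3, with $w=0$. Note that $\|u\|\le\|N\|$ and $\|R\|,\|g\|\le\Delta_0$.

Sample $t$ columns of $F$ independently, with probabilities $p_j=P_{jj}/\operatorname{tr}P$. Obtain $t$ more from Probe, with uniform rates $q_{ij}=t/n$. Let $P_1$ project onto the span of these columns and the range of $P$. Output $d_i=2|F_{ii}|$ and $\ell_i=(P_1)_{ii}\ge P_{ii}$.

Averaging the unbiased estimator $Fe_je_j^\top P/p_j$ of $FP$ over the first sample shows that
$$\mathbb E\|P_1^\perp FP\|^2\le(k+1)\Delta_0^2/t.\tag{5.1}$$

*The envelope.* Let $\mathcal I=\{j:u_j>b_j+\Delta_0/\sqrt n\}$. If $N=0$, then $\mathcal I$ is empty and Case 1 below covers every entry. So assume $N\neq0$, and let $\rho=\sqrt s\,\|N\|/\Delta_0$. Call an entry of column $j$ *low* if $|F_{ij}|\le2u_j$. Let $\mathcal T$ consist of those $j\in\mathcal I$ whose low entries have squared norm at least $\rho\|Fe_j\|^2$.

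By symmetry, it suffices to bound $|F_{ij}|$ when $u_j\ge u_i$. For such a pair, (4.2), (4.3) and positivity of $R$ give $|F_{ij}|\le f_{ij}+u_j$. There are three cases.

1. If $j\notin\mathcal I$ or the entry is not low, then $|F_{ij}|\le2f_{ij}+\Delta_0/\sqrt n$.
2. The low entries in the columns $\mathcal I\setminus\mathcal T$ have total squared norm at most $\rho\Delta_0^2$.
3. If $j\in\mathcal T$, then $|F_{ij}|\le\sqrt{\ell_i}\,\|Fe_j\|+|(P_1^\perp F)_{ij}|$ by (3.2).

Let $D$ be the coordinate projection onto $\mathcal T$. The three cases give (4.1) with the vector $(4g_j+\|Fe_j\|)_j$ and
$$\zeta=4\|N\|^2+2\rho\Delta_0^2+2\|P_1^\perp FD\|^2.$$
It remains to bound the last term.

*The columns in $\mathcal T$ are close to low rank.* For $c\in\mathbb Z$, let $\mathcal T_c=\{j\in\mathcal T:2^{c-1}<u_j\le2^c\}$. Write $m_c$ for its size and $D_c$ for its coordinate projection, so that $\sum_c4^cm_c\le4\|N\|^2$.

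Let $X_c\preceq D_c$ project onto the top $\lfloor m_c/s\rfloor$ eigenvectors of the principal submatrix of $R$ on $\mathcal T_c$. Put $X=\sum_cX_c$ and $W_c=R^{1/2}(D_c-X_c)R^{1/2}$. Since $R_{jj}\le2u_j$ on $\mathcal I$, this submatrix has trace at most $2^{c+1}m_c$. The nonzero eigenvalues of $W_c$ are among its remaining eigenvalues, so
$$\operatorname{tr}W_c\le2^{c+1}m_c,\qquad\|W_c\|_{\rm op}\le2^{c+1}s.$$
It follows that
$$\Big\|\sum_cW_c\Big\|^2\le2\sum_{c'\le c}\|W_{c'}\|_{\rm op}\operatorname{tr}W_c\le16s\sum_c4^cm_c\le64s\|N\|^2.$$
Consequently,
$$\|R(D-X)\|^2=\Big\langle R,\sum_cW_c\Big\rangle\le8\sqrt s\,\|N\|\,\Delta_0.\tag{5.2}$$

*The probes capture the low-rank part.* Apply Lemma 4.4 with $\lambda=8\Delta_0^2/t$. For $j\in\mathcal T$ we have $\lambda\le8s^2u_j^2$, and the rates equal $1/s^2$. So each low entry contributes at least $F_{ij}^2/(8s^2u_j^2)$ to $a_j$. Hence $\|Fe_j\|^2/a_j\le8s^2u_j^2/\rho$.

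When the output of Probe contains $J$, we have $\|P_1^\perp FX\|\le\|\sum_{j\in\mathcal T}c_jFe_je_j^\top X\|$. Moreover, $\sum_jX_{jj}u_j^2\le\sum_c4^cm_c/s\le4\|N\|^2/s$. By (4.4),
$$\mathbb E\|P_1^\perp FX\|^2\le\frac{8s^2}{\rho}\sum_jX_{jj}u_j^2+\frac{\Delta_0^2}t\le32\sqrt s\,\|N\|\,\Delta_0+\frac{\Delta_0^2}t.\tag{5.3}$$

Finally, $P_1^\perp(F-R)=P_1^\perp FP+P_1^\perp NP^\perp$. Therefore
$$\|P_1^\perp FD\|\le\|P_1^\perp FX\|+\|R(D-X)\|+\|P_1^\perp FP\|+\|N\|.$$
Now combine (5.1)–(5.3) with $\|N\|^2\le\sqrt s\,\|N\|\Delta_0$. ∎

**Proof of Theorem 5.2.** Run Algorithm 3 with the envelopes of Lemma 5.3, taking $t=\lceil\max\{k/\gamma,n/\alpha^4\}\rceil$. If $t>n$, read all of $M$ and return $M_k$ instead. Since $\sqrt s\le\alpha$, Theorem 4.6 gives (4.9) with $\beta=\|N\|$ and with $\alpha\|N\|$ in place of $\kappa$. The proof of Theorem 4.1(a) now applies unchanged. Each round reads $O(nt/\gamma+t^2/\gamma^4)=O(nt/\gamma^4)$ entries in expectation. ∎

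## 6 Which Classes Admit Robust Sublinear Algorithms?

In this section, matrices need not be symmetric. Fix a nonempty class $\mathcal C\subseteq[-1,1]^{n\times n}$, a rank $k$ and a precision $\delta\in(0,1/2)$, for instance $\delta=1/\mathrm{poly}(n)$. We measure error against the $2$-Lipschitz benchmark
$$\mu(X)=\|X-X_k\|+\inf_{A\in\mathcal C}\|X-A\|+\delta.$$
For $\alpha\ge1$, call an algorithm *$\alpha$-robust* if, on every input $M$, it outputs with probability at least $3/4$ a rank-$k$ matrix within distance $\alpha\mu(M)$ of $M$. Let $Q_\alpha\ge1$ be the least worst-case query budget of such an algorithm.

**Definition 6.1** *(Spike Number.)* The spike number $h_\alpha$ is the least integer $h\ge1$ for which every rank-$k$ matrix $B$ has a probability distribution $p_B$ on $[n]^2$ with the following property. Whenever $p_B(\Omega)\le1/h$ and $X,Y$ both agree with $B$ outside $\Omega$,
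$$\|X-Y\|\le\alpha\big(\mu(X)+\mu(Y)\big).$$

**Theorem 6.2** *(Characterization.) For every class $\mathcal C$ and every $\alpha\ge1$,*
$$Q_\alpha\ge h_\alpha/3\qquad\text{and}\qquad Q_{240\alpha}\le k(nk+h_\alpha)\cdot\mathrm{polylog}(n/\delta).$$

We use one standard result.

**Lemma 6.3** *(Sampled Regression [CW13].) Let $O\in\mathbb R^{n\times m}$ have orthonormal columns, and let $P=OO^\top$. Let $S$ sample and rescale $O(m\log(m+1))$ rows with probabilities $P_{ii}/m$, and put $\Pi=O(SO)^\dagger S$. For each fixed $Y$, with probability at least $0.99$, $\|Y-\Pi Y\|^2\le2\|P^\perp Y\|^2$.*

On this event $\|\Pi Y-PY\|\le\|P^\perp Y\|$, and so $\|\Pi Y\|\le\sqrt2\|Y\|$.

**Proof of Theorem 6.2.** *Lower bound.* Run an optimal algorithm on the input $B$, padded to make exactly $Q_\alpha$ queries. Let $p_B(i,j)$ be the expected fraction of its queries made to $(i,j)$. If $p_B(\Omega)\le1/(3Q_\alpha)$, the run avoids $\Omega$ with probability at least $2/3$. On that event, the same coins give the same output on $X$ and on $Y$. Both of those runs succeed with probability at least $1/2$. So some output is correct for both, and the triangle inequality gives $h_\alpha\le3Q_\alpha$.

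*Upper bound.* Write $h=h_\alpha$. Let $M'$ be $M$ with its entries clipped to $[-1,1]$. Both $\|M-M'\|$ and $\|M'-M'_k\|$ are at most $\mu(M)$.

We try the levels $\nu=\delta,2\delta,4\delta,\dots$ up to $2n$, stopping when one of them returns a matrix. At each level, start with $U=\{0\}$ and perform at most $T=O(k\log(n/\delta))$ rounds of the following steps.

1. Draw a fresh $\Pi$ for the subspace $U$ by Lemma 6.3, with $\Pi=0$ if $U=\{0\}$. Set $B=(\Pi M')_k$.
2. Let $L=200h\nu^2$ and $v_{ij}=\min\{(M'-B)_{ij}^2,\,Lp_B(i,j)\}$. Draw $O(h\log(n/\delta))$ pairs from $p_B$, and accept each with probability $v_{ij}/(Lp_B(i,j))$.
3. If at most a $3/(8h)$ fraction is accepted, return $B$. Otherwise, add to $U$ the column of $M'$ that contains the first accepted pair.

A round reads $O(nT\log T+h\log(n/\delta))$ entries, which gives the query bound.

Let $\mathcal V=\sum_{i,j}v_{ij}$. A draw is accepted with probability $\mathcal V/L$, and an accepted pair has distribution $v/\mathcal V$. By Chernoff and union bounds, with probability at least $0.99$, every round with $\mathcal V\le50\nu^2$ returns and no round with $\mathcal V>100\nu^2$ does.

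*The first level with $\nu\ge\|M'-M'_k\|$ returns, if it is reached.* Let $P$ project onto $U$, and put
$$G=M'^\top P^\perp M',\qquad\lambda=\nu^2/k,\qquad\tau_j=\big(G(G+\lambda I)^{-1}\big)_{jj}.$$
The potential $\log\det(I+G/\lambda)$ is nonnegative and never increases. Initially it is at most $k\log(1+kn^2/\delta^2)+k$.

Adding a column $j$ with $G_{jj}>0$ replaces $G$ by $G-Ge_je_j^\top G/G_{jj}$. This multiplies the determinant by
$$1-\frac{\big(G(G+\lambda I)^{-1}G\big)_{jj}}{G_{jj}}=\frac{\lambda\tau_j}{G_{jj}}.$$
So every column outside $J=\{j:G_{jj}\le2\lambda\tau_j\}$ at least halves the determinant. The columns in $J$ are already well approximated:
$$\|P^\perp M'_{*J}\|^2\le2\lambda\sum_j\tau_j\le2\Big(k\lambda+\sum_{i>k}\sigma_i(M')^2\Big)\le4\nu^2.$$

Apply Lemma 6.3 to $M'_{*J}$ and to $M'-M'_k$. With probability at least $0.98$,
$$\|(M'-B)_{*J}\|\le\|M'_{*J}-\Pi M'_{*J}\|+\|\Pi(M'-M'_k)\|\le3\sqrt2\,\nu.$$
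On this event, the columns in $J$ contribute at most $18\nu^2$ to $\mathcal V$. If $\mathcal V\le50\nu^2$, the round returns with probability at least $0.99$. Otherwise some pair is accepted with probability at least $0.99$, and the first such pair lies outside the columns $J$ with conditional probability at least $0.64$.

Thus, whatever the past, each round returns or halves the determinant with probability at least $1/2$. So $T$ rounds suffice with probability at least $0.99$.

*The output.* With probability at least $0.98$, we obtain $B$ at a level $\nu\le2\mu(M)$ with $\mathcal V\le100\nu^2$. The set $\Omega=\{(i,j):(M'-B)_{ij}^2>Lp_B(i,j)\}$ has $p_B(\Omega)\le\mathcal V/L\le1/(2h)$. Let $X$ equal $M'$ on $\Omega$ and $B$ elsewhere. Then
$$\|M-X\|\le\mu(M)+10\nu\le21\mu(M),\qquad\mu(X)\le43\mu(M).$$

With no further queries, the algorithm considers all matrices that agree with $B$ outside some set of $p_B$-measure at most $1/(2h)$. It picks one, $Y$, whose value of $\mu$ is within a factor $2$ of the infimum, and outputs $Y_k$. Then $\mu(Y)\le86\mu(M)$. Definition 6.1, applied to the union of the two sets, gives $\|X-Y\|\le129\alpha\mu(M)$. Hence
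$$\|M-Y_k\|\le(21+129\alpha+86)\mu(M)\le240\alpha\mu(M).\qquad∎$$

**Examples.** The spike number covers both settings contrasted in [MW17]. For PSD matrices with a prescribed diagonal, Theorems 4.1 and 6.2 give $h_{O(1)}=O(nk\log n)$.

For rank-$k$ matrices whose row and column leverage scores are at most $\beta k/n$, the uniform distribution gives $h_3\le\lceil8\beta nk\rceil$. To see this, take $A,A'$ in the class, put $E=A-A'$, and let $P$ project onto the columns of $A$. The rows of $P^\perp E$ lie in the row space of $A'$. Applying (3.2) to $PE$ and to $(P^\perp E)^\top$ gives $E_{ij}^2\le2\beta k\|E\|^2/n$. So a set $\Omega$ of at most $n/(8\beta k)$ entries carries at most half the norm of $E$. If $X$ and $Y$ agree outside $\Omega$, it follows that $\|X-Y\|\le3(\|X-A\|+\|Y-A'\|)$.
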